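\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}[section]
\newtheorem{prop}[THM]{Proposition}
\newtheorem{lemma}[THM]{Lemma}
\newtheorem{cor}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[THM]{Remark}
\newtheorem{example}[THM]{Example}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb F}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{The smallest non-planar blocking sets over a prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every prime $p$, a minimal blocking set with respect to the hyperplanes of $\PG(n,p)$ with at most $2p$ points lies in a plane. The bound is sharp for every $p$. The proof attaches to the set a codimension one foliation in characteristic $p$ and studies its Gauss map. We deduce the minimum size of a spanning irredundant hyperplane cover of $\F_p^4$, and an asymptotically sharp bound for sets blocking the subspaces of any fixed codimension.
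\end{abstract}

\maketitle

\section{Introduction}

This paper is about sets of points that meet every hyperplane of the projective space $\PG(n,p)$, $p$ prime, and are minimal with this property. Any minimal blocking set of a plane is such a set, and the problem is to find how many points are needed for an example that does not lie in a plane. Our main result (Theorem \ref{T:main}) says that the answer is $2p+1$, for every $p$ and every $n\ge3$. Thus up to size $2p$ the classification of minimal blocking sets in all dimensions reduces to the plane.

The smallest blocking sets are the lines \cite{BB}. For odd $p$, Blokhuis \cite{Bl} proved that a blocking set of $\PG(2,p)$ containing no line has at least $3(p+1)/2$ points; see \cite{CW} for recent work on the case of equality. By results of Beutelspacher \cite{Be} and Heim \cite{He} this bound holds in every dimension and is attained only by planar sets. As far as we know, no better lower bound for non-planar sets has appeared. The case $p=2$ is treated in \cite{GS}. Over $\F_q$ there is an extensive theory of blocking sets with fewer than $3(q+1)/2$ points, including results on the dimension of their span, see \cite{StW,SW,SV,Sz}. When $q$ is prime, the only minimal sets in that range are lines.

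Like R\'edei \cite{Re} and Blokhuis, we start from the product of the linear forms given by the points. If there are at most $2p$ points, this product determines a polynomial $1$-form that leaves all the dual hyperplanes invariant. We use the argument of Pereira and Yuzvinsky \cite[Section 2.2]{PY} that an invariant hyperplane divides the Jacobian determinant of a $1$-form to a high power. Applied to minors, it shows that the Gauss map of our form has rank at most two. Most of the work goes into this degenerate situation, where we show that the points lie in a plane or on two lines (Theorem \ref{T:forms}). Over $\mathbb C$, foliations of $\mathbb P^3$ with degenerate Gauss map were classified in \cite{CL}, and our last step is the classical focal argument for congruences of order one, cf.\ \cite{Ra}. In characteristic $p$ one also has to exclude inseparability, so we give complete proofs.

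Dually, a minimal blocking set is an irredundant cover of a vector space by hyperplanes. Nagy, Pach and Tomon \cite{NPT} study the least size $f_p(n)$ of an irredundant cover of $\F_p^n$ by affine hyperplanes whose normal vectors span. The results quoted above give $f_p(n)$ for $n\le3$. We obtain the next value, $f_p(4)=2p+1$ (Corollary \ref{C:cover}).

There is a similar problem for sets meeting all subspaces of codimension $k$. Sz\H onyi and Weiner \cite{SW} showed that, for odd $p$, a minimal such set with fewer than $3(p^k+1)/2$ points is a subspace. We prove that, for large $p$, one with at most $(2-\varepsilon)p^k$ points spans a space of dimension at most $k+1$ (Theorem \ref{T:k}). The constant $2$ is best possible.

We do not determine the minimum size of a minimal blocking set spanning $\PG(n,p)$ for $n\ge4$. Section \ref{S:ex} contains the extremal examples and the questions that remain.

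\section{Main result and reduction to $1$-forms}

\subsection{Minimal blocking sets}
Throughout, $p$ is a prime and $\theta_r=1+p+\dots+p^r$ is the number of points of $\PG(r,p)$. A set $B\subset\PG(n,p)$ is a \emph{$k$-blocking set} if it meets every subspace of codimension $k$. For $k=1$ we say simply \emph{blocking set}. A subspace of codimension $k$ that meets $B$ only in $P$ is a \emph{tangent} at $P$, and $P$ is \emph{essential} if it has a tangent. Every $k$-blocking subset of $B$ contains all the essential points of $B$. The set $B$ is \emph{minimal} if all its points are essential.

\begin{THM}\label{T:main}
A minimal blocking set in $\PG(n,p)$ with at most $2p$ points is contained in a plane.
\end{THM}

Example \ref{E:series} gives, for every $p$, a minimal blocking set of $2p+1$ points spanning $\PG(3,p)$.

\subsection{Reduction}\label{S:red}
Let $K$ be an algebraic closure of $\F_p$ and $V=K^{n+1}$. A \emph{projective $1$-form of degree $d$} is a form $\omega=\sum g_i\,dx_i$, with the $g_i$ homogeneous polynomials of degree $d$, such that $\sum x_ig_i=0$. We view it as a map $V\to V^*$ with $\langle\omega(x),x\rangle=0$. A hyperplane $H=\ker\ell$ is \emph{invariant} if $\omega(x)\in K\ell$ for all $x\in H$, that is, if the pull-back of $\omega$ to $H$ is zero.

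Let $B$ be a blocking set, not necessarily minimal, with $m=p+d\le2p$ points. Represent its points by linear forms $\ell_1,\dots,\ell_m$ on $V$ with coefficients in $\F_p$, so that the hyperplanes of $\PG(n,p)$ are represented by the nonzero vectors of $\F_p^{n+1}$. Put
\[
H_i=\ker\ell_i,\qquad R=\ell_1\cdots\ell_m,\qquad F(x)=(x_0^p,\dots,x_n^p).
\]
The blocking property says that $R$ vanishes on $\F_p^{n+1}$. It has the following consequences.

\smallskip
(i) \emph{There is a projective $1$-form $\omega$ of degree $d\ge1$ with $\langle\omega(x),F(x)\rangle=R(x)$.}

\begin{proof}
Modulo the binomials $x_i^px_j-x_ix_j^p$, every form of degree $m$ is a combination of monomials $x_i^a\prod_{j>i}x_j^{a_j}$ of degree $m$ with $a\ge1$ and all $a_j<p$. A nonzero combination of these does not vanish on $\F_p^{n+1}$: take the largest $i$ that occurs as a first index and evaluate at the points $(0,\dots,0,1,x_{i+1},\dots,x_n)$. Hence
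\[
R=\sum_{i<j}c_{ij}\,(x_i^px_j-x_ix_j^p)
\]
with forms $c_{ij}$ of degree $d-1$. Take $\omega=\sum_{i<j}c_{ij}(x_j\,dx_i-x_i\,dx_j)$.
\end{proof}

(ii) \emph{Every $H_i$ is invariant.}

\begin{proof}
Linear changes of coordinates over $\F_p$ commute with $F$, so we may assume $\ell_i=x_0$. Let $\sum_{j\ge1}h_j\,dx_j$ be the pull-back of $\omega$ to $H_i$. Then $\sum x_j^ph_j=0$ and $\sum x_jh_j=0$. The $x_j^p$ form a regular sequence, so the first equation gives $h_j=\sum_l b_{jl}x_l^p$ with $b_{jl}$ of degree $d-p$. If $d<p$ we are done. If $d=p$, the $b_{jl}$ are constants, and the second equation $\sum b_{jl}x_jx_l^p=0$ shows that they vanish.
\end{proof}

(iii) \emph{A vector $x\in H_i\cap\F_p^{n+1}$ represents a tangent at $[\ell_i]$ if and only if $\omega(x)\ne0$.}

\begin{proof}
We have $R=\langle\omega,F(x)-x\rangle$. The differential of $F$ is zero, and $F(x)=x$ on $\F_p^{n+1}$. Therefore $dR(x)=-\omega(x)$ on $\F_p^{n+1}$. On the other hand, $dR(x)=\bigl(\prod_{j\ne i}\ell_j(x)\bigr)\ell_i$ for $x\in H_i$.
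\end{proof}

Since $d\le p$, the form $\omega$ has $m\ge2d$ invariant hyperplanes. The next section is devoted to the following statement about such forms.

\begin{THM}\label{T:forms}
Let $\omega$ be a projective $1$-form on $V$ of degree $d\le p$. Let $\ell_1,\dots,\ell_m$ be pairwise non-proportional linear forms, $m\ge2d$. Assume that each $\ker\ell_i$ is invariant and contains a point $x$ with $\omega(x)\neq0$. Then the points $[\ell_i]\in\mathbb P(V^*)$ lie in a plane or in the union of two lines.
\end{THM}

\begin{prop}\label{P:red}
Theorem \ref{T:forms} implies Theorem \ref{T:main}.
\end{prop}

\begin{proof}
Let $B$ be minimal with $|B|\le2p$. By (i)--(iii), Theorem \ref{T:forms} applies. Suppose that $B$ is not planar. Then it lies on two skew lines $L_1,L_2$, each containing at least two of its points, so both lines are defined over $\F_p$. A line is a blocking set, so by minimality $B$ contains no line. Choose rational points $P_j\in L_j\setminus B$. As the lines are skew, some hyperplane of $\PG(n,p)$ meets $L_1$ only in $P_1$ and $L_2$ only in $P_2$. This hyperplane misses $B$, a contradiction.
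\end{proof}

\section{Forms with many invariant hyperplanes}

In this section we prove Theorem \ref{T:forms}. We may assume $n\ge3$. Dividing $\omega$ by the greatest common divisor of its coefficients preserves the hypotheses, so we assume that the coefficients are coprime. We keep the notation $H_i=\ker\ell_i$ and $R=\prod\ell_i$.

\subsection{The second fundamental form}
For $u,v\in V$ put $J(u,v)=\langle\partial_u\omega,v\rangle$, a form of degree $d-1$ in $x$. At a point with $\omega(x)\ne0$ let $T_x=\ker\omega(x)$, and let $\II_x$ be the restriction of $J$ to $T_x\times T_x$.

\begin{lemma}\label{L:int}
We have $\omega\wedge d\omega=0$. Consequently $\II_x$ is symmetric.
\end{lemma}

\begin{proof}
By invariance, $\omega=a\,d\ell_i+\ell_i\beta$ for a polynomial $a$ and a polynomial $1$-form $\beta$. At each point of $H_i$ both $\omega$ and $d\omega$ are multiples of $d\ell_i$, so $\omega\wedge d\omega$ vanishes there. Thus $R$ divides its coefficients, which have degree $2d-1<m$. So $\omega\wedge d\omega=0$, and $d\omega(u,v)=J(u,v)-J(v,u)$ vanishes on $T_x\times T_x$.
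\end{proof}

For $u_1,\dots,u_r,v_1,\dots,v_r\in V$ consider the bordered determinant
\[
\Delta_r(u;v)=\det\begin{pmatrix}\bigl(J(u_a,v_b)\bigr)_{a,b}&\bigl(\langle\omega,u_a\rangle\bigr)_a\\[3pt]\bigl(\langle\omega,v_b\rangle\bigr)_b&0\end{pmatrix}.
\]
It is multilinear and alternating in the $u_a$ and in the $v_b$, and has degree $2d+(r-1)(d-1)$ in $x$. If $\omega(x)$ takes the value $1$ on $u_1$ and $v_1$ and the other vectors lie in $T_x$, then
\begin{equation}\label{E:border}
\Delta_r(u;v)(x)=-\det\bigl(\II_x(u_a,v_b)\bigr)_{2\le a,b\le r}.
\end{equation}
The next lemma is the divisibility argument of \cite{PY} applied to $\Delta_r$.

\begin{lemma}\label{L:div}
The polynomial $R^{r-1}$ divides $\Delta_r(u;v)$. In particular $\II_x$ has rank at most one.
\end{lemma}

\begin{proof}
Fix $i$. Since $\Delta_r$ is alternating, we may assume that $u_a,v_a\in H_i$ for $a\ge2$. For $v\in H_i$ the polynomial $\langle\omega,v\rangle$ vanishes on $H_i$, and so does its derivative along any $u\in H_i$. Hence $\ell_i$ divides every entry outside the first row and the first column. The matrix has size $r+1$, so $\ell_i^{r-1}$ divides every term of the determinant.

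Now $\Delta_3$ has degree $4d-2<2m$ and is divisible by $R^2$, so it is zero. The last assertion follows from \eqref{E:border}.
\end{proof}

Let $\rho\in\{0,1\}$ be the rank of $\II_x$ at a general point, and let
\[
\Lambda_x=\ker\II_x=\{v\in T_x\ :\ \partial_v\omega(x)\in K\omega(x)\}.
\]
This is the kernel of the differential of the Gauss map $x\mapsto[\omega(x)]$. It has codimension $\rho+1$ in $V$, and it contains $x$ by Euler's formula. Choose coordinates $x=(y,s)\in K^{\rho+1}\times K^{n-\rho}$ in which the general $\Lambda_x$ is a graph:
\[
\Lambda_x=\{(C(x)\sigma,\sigma)\ :\ \sigma\in K^{n-\rho}\}.
\]
Here $C$ is a matrix of rational functions. We fix a dense open set $U\subset V$ on which $\omega\ne0$, $R\ne0$, $C$ is regular, and this description of $\Lambda_x$ holds.

\subsection{Linearity of the kernel}
In characteristic zero $\Lambda$ would be constant along each $\Lambda_x$. In characteristic $p$ the usual argument gives only a congruence.

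\begin{lemma}\label{L:lin}
For $x\in U$ and $v\in\Lambda_x$ we have $C(x+tv)\equiv C(x)\pmod{t^p}$.
\end{lemma}

\begin{proof}
We let rational vector fields act componentwise on vector-valued functions. Let $v,w$ be rational vector fields with values in $\Lambda$, and let $u$ be one with values in $T$. Then $v(\omega)=\lambda\omega$ for a rational function $\lambda$, and $[v,u]$ takes values in $T$ by Lemma \ref{L:int}.

Applying $v$ to $\langle\omega,w\rangle=0$ shows that $v(w)$ takes values in $T$. Applying $v$ to $\langle u(\omega),w\rangle=0$ gives
\[
\langle u(\omega),v(w)\rangle=-\langle v(u(\omega)),w\rangle
=-\bigl\langle u(\lambda)\,\omega+\lambda\,u(\omega)+[v,u](\omega),\,w\bigr\rangle=0 .
\]
Therefore $v(w)$ takes values in $\Lambda$.

Take $w=(C\sigma,\sigma)$ with $\sigma$ constant. Then $v(w)=(v(C)\sigma,0)$ lies in $\Lambda$, so it is zero. Thus $v(C)=0$. If also $v=(C\sigma',\sigma')$ with $\sigma'$ constant, then $v(v)=0$, and by induction on $j$
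\[
\frac{d^j}{dt^j}\Big|_{t=0}C\bigl(x+tv(x)\bigr)=v^j(C)(x)=0\qquad(j\ge1).
\]
Since $j!\ne0$ for $j<p$, the lemma follows.
\end{proof}

This already settles the case $\rho=0$.

\begin{lemma}\label{L:zero}
If $\rho=0$, the points $[\ell_i]$ are collinear.
\end{lemma}

\begin{proof}
Here $\Lambda_x=T_x$. Let $x\in U$ and $v\in T_x$. By Lemma \ref{L:lin}, $t^p$ divides $\langle\omega(x+tv),v\rangle$. Hence $t^{p+1}$ divides
\[
\langle\omega(x+tv),x\rangle=-t\,\langle\omega(x+tv),v\rangle .
\]
The left side has degree at most $d\le p$ in $t$, so it is zero. Its coefficient of $t^d$ is $\langle\omega(v),x\rangle$.

The polynomial $\langle\omega(x),v\rangle$ is linear in $v$ with coprime coefficients, hence irreducible. We have shown that the nonzero polynomial $\langle\omega(v),x\rangle$ vanishes on a dense subset of its zero set, so it is a multiple of $\langle\omega(x),v\rangle$. Comparing degrees in $x$ gives $d=1$. Thus $\omega$ is a linear map sending the hyperplane $\Lambda_x$ into $K\omega(x)$. Its image has dimension at most two and contains every $\ell_i$.
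\end{proof}

From now on $\rho=1$. Let $\Omega:V\to\bigwedge^2V^*$ be the homogeneous polynomial map with coprime coefficients whose value at a general $x$ is a Pl\"ucker vector of $\Lambda_x^\perp$. Let $e$ be its degree. We shrink $U$ so that $\Omega\ne0$ on $U$.

\begin{lemma}\label{L:const}
We have $2e\le3d-1-m$. Moreover $\Omega(z)\in K\Omega(x)$ for all $x\in U$ and $z\in\Lambda_x$.
\end{lemma}

\begin{proof}
For $x\in U$, write $\II_x$ as the restriction of $\mu\otimes\mu$ with $\mu\in V^*$. Then $\omega(x)\wedge\mu$ is a nonzero multiple of $\Omega(x)$. By \eqref{E:border},
\[
\Delta_2(x)=-(\omega(x)\wedge\mu)\otimes(\omega(x)\wedge\mu).
\]
Thus $\Delta_2=g\,\Omega\otimes\Omega$ for a nonzero rational function $g$. The coefficients of $\Omega\otimes\Omega$ are coprime, so by Lemma \ref{L:div} the function $g$ is a polynomial divisible by $R$. Since $\Delta_2$ has degree $3d-1$, this proves the inequality.

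In particular $2e\le d-1$, so $e<p$. For $v\in\Lambda_x$, the $2\times2$ minors of the pair of vectors $\Omega(x+tv)$, $\Omega(x)$ have degree at most $e$ in $t$. They are divisible by $t^p$ by Lemma \ref{L:lin}. Hence they vanish.
\end{proof}

\subsection{The focal quadric}
\begin{lemma}\label{L:focal}
For $x\in U$, the restrictions of $\ell_1,\dots,\ell_m$ to $\Lambda_x$ are nonzero and fall into at most two proportionality classes.
\end{lemma}

\begin{proof}
They are nonzero because $x\in\Lambda_x$ and $R(x)\ne0$. Equivalently, $\ell_i\wedge\Omega(x)\ne0$.

Let $Z\subset V$ be the zero set of $\Omega$. The coefficients of $\Omega$ are coprime, so $\dim Z\le n-1$. We first show that
\begin{equation}\label{E:base}
\Lambda_x\cap H_i\subset Z\qquad\text{for all }x\in U .
\end{equation}
We have $\omega\wedge\Omega=0$ identically, and at a general point of $H_i$ the covector $\omega$ is a nonzero multiple of $\ell_i$. Hence $\ell_i\wedge\Omega(z)=0$ for all $z\in H_i$. If also $z\in\Lambda_x$, then $\Omega(z)$ is a multiple of $\Omega(x)$ by Lemma \ref{L:const}. Since $\ell_i\wedge\Omega(x)\ne0$, this forces $\Omega(z)=0$.

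Now fix $x=(y_0,s_0)\in U$, put $Y=\{y\in K^2:(y,s_0)\in U\}$, and define
\[
\Phi:Y\times K^{n-1}\to V,\qquad\Phi(y,s)=\bigl(C(y,s_0)\,s,\ s\bigr).
\]
For fixed $y$ this map parametrizes $\Lambda_{(y,s_0)}$ linearly. That space contains $(y,s_0)$, so $C(y,s_0)s_0=y$. The Jacobian determinant of $\Phi$ at $(y_0,s)$ is
\[
Q(s)=\det\Bigl(\frac{\partial}{\partial y}\,C(y,s_0)\,s\Bigr)\Big|_{y=y_0}.
\]
It is a quadratic form in $s$, and $Q(s_0)=1$.

We claim that the linear form $s\mapsto\ell_i(\Phi(y_0,s))$ divides $Q$. If not, it has a zero $s_1$ with $Q(s_1)\ne0$. Then $\Phi$ has finite fibers on a neighborhood of $(y_0,s_1)$. The zero set of $\ell_i\circ\Phi$ has dimension $n$ at that point, so its image has dimension $n$. But by \eqref{E:base} this image lies in $Z$, a contradiction. The lemma follows, since $Q$ has at most two linear factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:forms}]
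By Lemma \ref{L:zero} we may assume $\rho=1$. Suppose that the points $[\ell_i]$ do not lie on two lines. For $x\in U$, each class in Lemma \ref{L:focal} lies in a three-dimensional subspace of $V^*$ containing $\Lambda_x^\perp$. By our supposition, one of the classes spans its subspace.

Since $\omega(x)\in\Lambda_x^\perp$, the set $\omega(U)$ is therefore covered by the finitely many three-dimensional subspaces spanned by forms $\ell_i$. As $V$ is irreducible, $\omega(V)$ lies in one of them. Every $\ell_i$ is proportional to a nonzero value of $\omega$, so all the points $[\ell_i]$ lie in one plane.
\end{proof}

In view of Proposition \ref{P:red}, Theorem \ref{T:main} is proved.

\begin{remark}
Since $x\in\Lambda_x$, the map $\Omega$ is not constant, and Lemma \ref{L:const} gives $m\le3d-3$. For $m=p+d$ this is Blokhuis's bound $m\ge3(p+1)/2$.
\end{remark}

\section{Irredundant covers}

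To pass to affine covers we need one more point in higher dimension.

\begin{prop}\label{P:four}
A minimal blocking set spanning $\PG(n,p)$, $n\ge4$, has at least $2p+2$ points.
\end{prop}

\begin{proof}
By Theorem \ref{T:main} it suffices to exclude $|B|=2p+1$. Let $\Sigma$ be a hyperplane. The set $B\cap\Sigma$ is a nonempty proper subset of $B$, so it is missed by some hyperplane $\Sigma'\ne\Sigma$. The $p$ hyperplanes other than $\Sigma$ through $\Sigma\cap\Sigma'$ contain distinct points of $B\setminus\Sigma$. Hence every hyperplane contains at most $p+1$ points of $B$.

Since $B$ contains no line, some point $P\notin B$ is collinear with two points of $B$. The projection of $B$ from $P$ is a blocking set of $\PG(n-1,p)$ with at most $2p$ points. A minimal blocking subset $B'$ of it is planar by Theorem \ref{T:main}.

If $B'$ is not a line, then $|B'|\ge p+2$ by \cite{BB}, so a $3$-space through $P$ contains at least $p+2$ points of $B$. If $B'$ is a line, then a plane through $P$ contains at least $p+1$ points of $B$. Joining this plane to a point of $B$ outside it again gives a $3$-space with at least $p+2$ points. As $n\ge4$, this $3$-space lies in a hyperplane, a contradiction.
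\end{proof}

A cover is \emph{irredundant} if none of its members can be omitted.

\begin{cor}\label{C:cover}
The normal vectors of an irredundant cover of $\F_p^n$ by at most $2p$ affine hyperplanes span a space of dimension at most three. Moreover $f_p(4)=2p+1$.
\end{cor}

\begin{proof}
Suppose that the hyperplanes $a_i\cdot x=c_i$, $1\le i\le m$, form an irredundant cover and that the $a_i$ have rank at least four. Let $B\subset\PG(n,p)$ consist of the points given by the forms $a_i\cdot x-c_ix_0$, and let $P$ be the point given by $x_0$. Then $B\cup\{P\}$ is a blocking set in which every point of $B$ is essential.

If $B$ is a blocking set, it is minimal and not planar, so $m\ge2p+1$. Otherwise $B\cup\{P\}$ is a minimal blocking set of its span, which has dimension at least four. Then $m+1\ge2p+2$ by Proposition \ref{P:four}. Example \ref{E:series} gives $f_p(4)\le2p+1$.
\end{proof}

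\section{Examples and remaining problems}\label{S:ex}

\subsection{Extremal examples}
The following two constructions are well known. The first is the series connection of matroid theory.

\begin{example}\label{E:series}
Let $B_1,B_2$ be minimal blocking sets of two complementary subspaces. Choose $P_j\in B_j$ and a third point $P$ on the line $P_1P_2$. Put
\[
B=(B_1\setminus\{P_1\})\cup(B_2\setminus\{P_2\})\cup\{P\}.
\]
A hyperplane missing the first two parts contains $P_1$ and $P_2$, hence $P$. So $B$ is a blocking set. The span of a tangent of $B_1$ at $X$ and a tangent of $B_2$ at $P_2$ is a tangent of $B$ at $X$ if $X\neq P_1$, and at $P$ if $X=P_1$. By symmetry, $B$ is minimal.

For two skew lines, $B$ has $2p+1$ points and spans $\PG(3,p)$.
\end{example}

\begin{example}\label{E:cone}
In $\PG(k+2,p)$ take the cone over the last set, with a vertex of dimension $k-2$ disjoint from the span of the base. It is a minimal $k$-blocking set spanning $\PG(k+2,p)$, and it has $\theta_k+p^k=(2+o(1))p^k$ points.
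\end{example}

Theorem \ref{T:main} does not extend to all finite fields. For $q=p^h$, the subgeometry $\PG(h,p)$ is a minimal blocking set spanning $\PG(h,q)$, and it has fewer than $2q$ points.

\subsection{Open questions}
For odd $p$, iterate Example \ref{E:series} using lines and at most one planar set of size $3(p+1)/2$. For $n\ge2$ this gives a minimal blocking set spanning $\PG(n,p)$ with $\lceil p(n+1)/2\rceil+1$ points. This size is optimal for $n=2$ by \cite{Bl} and for $n=3$ by Theorem \ref{T:main}. We do not know whether it is optimal for all $n$. Our argument stops at $2p$ points because property (ii) of Section \ref{S:red} fails for larger sets. We also do not know whether Example \ref{E:series} gives all the non-planar minimal blocking sets of size $2p+1$.

\section{Subspaces of higher codimension}

\begin{THM}\label{T:k}
For every $k\ge1$ and $\varepsilon>0$ there is $p_0$ with the following property. For all primes $p\ge p_0$ and all $n>k$, a minimal $k$-blocking set in $\PG(n,p)$ with at most $(2-\varepsilon)p^k$ points lies in a subspace of dimension $k+1$.
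\end{THM}

By Example \ref{E:cone}, the constant $2$ cannot be increased. Besides Theorem \ref{T:main}, the proof uses two facts.

\begin{itemize}
\item[(a)] For $p>2$, a minimal $k$-blocking set in $\PG(n,p)$ with fewer than $3(p^k+1)/2$ points is a $k$-space. Indeed, by \cite[Theorem 2.7]{SW} every subspace meets it in $0$ or in $1\pmod p$ points, so it contains the line through any two of its points.
\item[(b)] If $X$ is a set of points and $\Sigma$ is a uniformly random subspace of a fixed dimension, then the variance of $|X\cap\Sigma|$ is at most its mean. This holds because the events $P\in\Sigma$ are pairwise negatively correlated.
\end{itemize}

Let $k\ge2$ and let $B$ be a $k$-blocking set. For a hyperplane $\Sigma$, the set $B\cap\Sigma$ is a $(k-1)$-blocking set of $\Sigma$. Write $E(\Sigma)$ for the set of its essential points. Thus $P\in E(\Sigma)$ if and only if $\Sigma$ contains a tangent of $B$ at $P$. We call $\Sigma$ \emph{light} if $|B\cap\Sigma|\le(2-\varepsilon/2)p^{k-1}$. We may assume $\varepsilon<1$. All estimates below are uniform in $n$.

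\begin{lemma}\label{L:tan}
There is $\delta=\delta(k,\varepsilon)>0$ such that the following holds for large $p$. Let $B$ be a $k$-blocking set with at most $(2-\varepsilon)p^k$ points, and let $P\in B$ be essential.
\begin{enumerate}
\item A proportion at least $\delta$ of the codimension $k$ subspaces through $P$ are tangents.
\item If $k\ge2$, the proportion of hyperplanes $\Sigma$ through $P$ with $P\notin E(\Sigma)$ is at most $1/(\delta p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k=1$ and $P=[\ell_i]$. By (ii) and (iii) of Section \ref{S:red}, on $H_i$ we have $\omega=a\ell_i$ for a nonzero polynomial $a$ of degree $d\le(1-\varepsilon)p$. The tangents at $P$ are the rational points where $a\ne0$. The Schwartz--Zippel bound gives $\delta=\varepsilon$.

Let $k\ge2$ and $\delta'=\delta(k-1,\varepsilon/2)$. A random hyperplane through a tangent at $P$ contains any other given point of $B$ with probability $\theta_{k-2}/\theta_{k-1}<1/p$. By Markov's inequality it is light with probability at least $\varepsilon/8$. Fix a light hyperplane $\Sigma_0$ containing a tangent at $P$.

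Choose a random codimension $k$ subspace $T$ with $P\in T\subset\Sigma_0$, and then a random hyperplane $\Sigma\ne\Sigma_0$ through $T$. By symmetry, $\Sigma$ is uniform among the hyperplanes through $P$ other than $\Sigma_0$. By induction, $T$ is a tangent with probability at least $\delta'$. Hence a proportion at least $\delta'\varepsilon/9$ of the hyperplanes through $P$ are light and have $P\in E(\Sigma)$. Applying the inductive hypothesis in each of them gives (1) with $\delta=(\delta')^2\varepsilon/9$.

(2) Let $\nu$ be the proportion in question. The hyperplanes through $P$ form a projective space. Those containing a random codimension $k$ subspace $T\ni P$ form a random $(k-1)$-space in it. The number of them with $P\notin E(\Sigma)$ has mean $\nu\theta_{k-1}$, and it is zero whenever $T$ is a tangent. By (b) and Chebyshev's inequality, $\delta\nu\theta_{k-1}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:k}]
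We use induction on $k$, the case $k=1$ being Theorem \ref{T:main}. Let $k\ge2$ and suppose that there are counterexamples $B$ for a sequence of primes $p\to\infty$. Then $n\ge k+2$, and $|B|\ge3p^k/2$ by (a). We say that an event is \emph{typical} if its probability tends to $1$ along the sequence.

Let $\Sigma$ be a uniformly random hyperplane and $X\subset B$. Then $|X\cap\Sigma|$ has mean $(1+o(1))|X|/p$ and variance at most $|X|/p$. By Lemma \ref{L:tan},
\begin{equation}\label{E:bad}
\mathbb E\,\bigl|(X\cap\Sigma)\setminus E(\Sigma)\bigr|\le\frac{|X|}{\delta p^2}.
\end{equation}
If $\Sigma$ is light, the inductive hypothesis applies to a minimal $(k-1)$-blocking subset of $B\cap\Sigma$, so $E(\Sigma)$ lies in a $k$-space.

Taking $X=B$, we see that typically $\Sigma$ is light and $|E(\Sigma)|\ge1.4\,p^{k-1}$. Fix one such hyperplane $\Sigma_0$. Put $X_0=E(\Sigma_0)$, and let $S\subset\Sigma_0$ be a $k$-space containing $X_0$.

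\smallskip
\emph{Step 1. With probability at least $1/30$, the set $E(\Sigma)$ lies in a $(k+1)$-space through $S$.}

If $k\ge3$, then typically $|X_0\cap E(\Sigma)|\ge1.3\,p^{k-2}>\theta_{k-2}$. If $k=2$, then $|X_0\cap\Sigma|$ has mean at least $1.3$ and variance at most $2$. By Cantelli's inequality it is at least $2$ with probability greater than $1/25$. By \eqref{E:bad}, typically $X_0\cap\Sigma\subset E(\Sigma)$.

In both cases, with probability at least $1/30$ the hyperplane $\Sigma$ is light and $X_0\cap E(\Sigma)$ spans a space of dimension at least $k-1$. Then a $k$-space containing $E(\Sigma)$ meets $S$ in dimension at least $k-1$, and the claim follows.

\smallskip
\emph{Step 2. Some $(k+1)$-space $W$ contains all but $o(p^k)$ points of $B$.}

Otherwise there is $0<\gamma\le1/4$ such that, along a subsequence, every $(k+1)$-space misses at least $\gamma p^k$ points of $B$. The $(k+1)$-spaces through $S$ partition $B\setminus S$, which has at least $(3/2-o(1))p^k$ points because $\Sigma_0$ is light.

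We can group the parts into two sets $X_1,X_2$ with at least $\gamma p^k$ points each. Indeed, if some part has at least $p^k/4$ points, take it as $X_1$. If not, add parts to $X_1$ until its size first reaches $p^k/4$. By (b) and \eqref{E:bad}, typically $E(\Sigma)$ meets both $X_1$ and $X_2$. This contradicts Step 1.

\smallskip
\emph{Step 3. The set $B$ is contained in $W$.}

Suppose that $P\in B\setminus W$, and now let $\Sigma$ be uniform among the hyperplanes through $P$. Typically $P\in E(\Sigma)$ by Lemma \ref{L:tan}. By Markov's inequality, typically $\Sigma$ contains fewer than $\varepsilon p^{k-1}/4$ points of $B\setminus W$. Outside an event of probability $o(1)$, the intersection $\Sigma\cap W$ is a uniformly random hyperplane of $W$. So by (b), typically $\Sigma$ is light.

Fix $\Sigma$ with these properties, and let $B'$ be a minimal $(k-1)$-blocking subset of $B\cap\Sigma$. Then $P\in B'$, and $B'$ lies in a $k$-space by induction. This $k$-space is not contained in $W$, so
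\[
|B'|\le\theta_{k-1}+p^{k-1}/4<3p^{k-1}/2 .
\]
By (a), $B'$ is a $(k-1)$-space. It contains $P$, so it has at least $p^{k-1}$ points outside $W$, a contradiction.

Thus $B\subset W$, and $B$ is not a counterexample.
\end{proof}

We do not know whether the conclusion of Theorem \ref{T:k} holds for all primes and all minimal $k$-blocking sets with fewer than $\theta_k+p^k$ points. For $k=1$ this is Theorem \ref{T:main}.

\end{document}
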